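\documentclass[11pt]{article}
\usepackage{amsmath}

\newcommand{\R}{\mathbf R}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Pf}{Pf}

\newtheorem{Theorem}{Theorem}
\newcommand{\step}[1]{\vspace{.1in}\noindent{\bf #1}}

\begin{document}

\title{A short proof of the extended Pfaffian property for annihilating Brownian motions.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof, based on one martingale for finite systems, of the theorem of Tribe, Yip and
Zaboronski that annihilating Brownian motions under the maximal entrance law form an extended
Pfaffian point process. One coefficient in the stated kernel is corrected.
\end{abstract}

\section{Main result.}

Let particles on the real line perform independent Brownian motions, any two being removed as soon as
they meet. We write $N_t$ for the counting measure of these annihilating Brownian motions (ABMs) at
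time $t$. The maximal entrance law is obtained by starting from a Poisson configuration and sending
its intensity to infinity. Tribe and Zaboronski \cite{TZ} showed that each $N_t$, $t>0$, is then a
Pfaffian point process, and Tribe, Yip and Zaboronski \cite{TYZ} extended this to the joint law at
several times. This note proves the multi-time theorem directly, without assuming the one-time result.

\step{Notation.} Let $g_r(z)=(2\pi r)^{-1/2}e^{-z^2/2r}$, let $G_r$ be convolution with $g_r$
(with $G_0$ the identity), and put $h_r=G_r\sgn$, where $\sgn(0)=0$. Thus $h_r'=2g_r$ for $r>0$. Set
\[
K_t=\begin{pmatrix} g_{2t}' & g_{2t}\\ -g_{2t} & \frac12(h_0-h_{2t})\end{pmatrix}.
\]
This is the one-time kernel of \cite{TYZ}, where it is written in terms of the function $F$ given by
$F(zt^{-1/2})=\int_z^\infty g_{2t}$.

\begin{Theorem}\label{T1}
For ABMs under the maximal entrance law, and any $t_1,\ldots,t_n>0$, the multi-time intensities exist
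and equal
\[
\rho_{t_1\ldots t_n}(z_1,\ldots,z_n)=\Pf\left[K(t_a,z_a;t_b,z_b):1\le a,b\le n\right].
\]
Here $K(t,x;t,y)=K_t(y-x)$, and for $t>s$ and $i,j\in\{1,2\}$
\begin{equation}\label{kernel}
K^{ij}(t,x;s,y)=-K^{ji}(s,y;t,x)=G_{t-s}K^{ij}_s(y-x)-I_{\{i=1,j=2\}}\,g_{t-s}(y-x).
\end{equation}
\end{Theorem}
By the semigroup property, all cases are covered by the formula
\begin{equation}\label{explicit}
K(t,x;s,y)=\begin{pmatrix}
g_{t+s}' & g_{t+s}-I_{\{t>s\}}\,g_{t-s}\\[2pt]
-g_{t+s}+I_{\{t<s\}}\,g_{s-t} & \frac12(h_{|t-s|}-h_{t+s})
\end{pmatrix}(y-x).
\end{equation}

\noindent{\bf Remarks.}

\noindent{\bf 1.} In the arXiv text of \cite{TYZ}, which is the one we follow, the last term of
(\ref{kernel}) has coefficient $2$ instead of $1$. That value is impossible. A coefficient $c$
contributes $c\,g_{t-s}(y-x)g_{t+s}(y-x)$ to $\rho_{ts}(x,y)$, and as $t\downarrow s$ the other terms
converge boundedly to $\rho_{ss}(x,y)$. Since $\rho_s=g_{2s}(0)$, for a bounded interval $J$ we would get
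\[
\lim_{t\downarrow s}E[N_t(J)N_s(J)]=E[N_s(J)(N_s(J)-1)]+c\,E[N_s(J)].
\]
The one-time formula makes $E[N_t(J)^2]$ continuous in $t$, so by Cauchy--Schwarz this limit is at most
$E[N_s(J)^2]$. Hence $c\le1$. Apart from this coefficient, Theorem \ref{T1} is Theorem 1 of \cite{TYZ}.
(We have not seen the text of the journal erratum and claim no priority for the correction.)

\noindent{\bf 2.} The proof in \cite{TYZ} starts from the one-time spin Pfaffian, the time-reversal
duality and the moment bounds of \cite{TZ}. It identifies mixed spin and particle correlations through
boundary value problems for the heat equation, by a nested induction. None of this is needed below.
We show that one explicit Pfaffian in the particle positions is a martingale, and that multiplying it
by a particle density just adds two rows and columns.

\noindent{\bf 3.} Several ingredients are borrowed. The row operation in Step 1 is the one used to check
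boundary conditions in \cite{TYZ}. Step 2 is a martingale form of the argument for product moments in
\cite[Section 3.2]{TZ}, in the spirit of Karlin and McGregor \cite{KM}. Pfaffians of sign matrices and
bordered Pfaffians are classical \cite{dB,St}, and reading off a kernel as a Schur complement is standard
\cite{BR}. Katori \cite{Ka} derives multi-time correlations of non-colliding particles from
determinantal martingales. The limit in Step 5 follows the one-time argument of \cite{TZ2}.
The proof also covers deterministic initial conditions, for which see \cite{GPTZ,TZ2} at a single time.
For fixed-time formulae for finite systems by combinatorial methods see \cite{Sn}, and for a lattice
version of the multi-time theorem see the thesis cited in \cite[Section 1.4]{GPTZ}.

\section{Proof of the theorem.}

We first fix the definitions. To say that $\rho_{t_1\ldots t_n}$ is a multi-time intensity means that
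\begin{equation}\label{def}
E\Big[\prod_{a=1}^nN_{t_a}(\phi_a)\Big]
=\int_{\R^n}\rho_{t_1\ldots t_n}(z_1,\ldots,z_n)\prod_{a=1}^n\phi_a(z_a)\,dz_a
\end{equation}
for all continuous compactly supported $\phi_a$ such that $\phi_a$ and $\phi_b$ have disjoint supports
whenever $a\ne b$ and $t_a=t_b$. As each $N_t$ is simple, these intensities are the densities of the
factorial moment measures.

Of infinite systems we use only their description as limits (see \cite[Section 2.3]{TZ}). The system
started from an infinite, locally finite set $\xi$ is the limit of those started from finite sets
exhausting $\xi$. The maximal entrance law is the limit, as $\lambda\to\infty$, of the systems started
from a Poisson process of intensity $\lambda$. Both limits are in the sense of finite dimensional
distributions at positive times, for the vague topology.

We need two rules for Pfaffians. One is $\Pf(BAB^T)=\det(B)\Pf(A)$. The other is expansion along a row,
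in which an entry $A_{ij}$, $i<j$, is multiplied by $(-1)^{i+j+1}$ and by the Pfaffian with the indices
$i,j$ deleted. The empty Pfaffian is $1$.

Let $m$ and $d$ be even. For $\xi\in\R^m$, a list $u=(u_1,\ldots,u_d)$ of bounded Borel functions on
$\R$, and an anti-symmetric $d\times d$ matrix $C$, define
\[
\Pi(\xi;u,C)=\Pf\begin{pmatrix}S&U\\-U^T&C\end{pmatrix},\qquad
S_{ij}=\sgn(j-i),\quad U_{ik}=u_k(\xi_i).
\]
Thus $S$ is $m\times m$, and the position $\xi_i$ enters only row and column $i$.

\begin{Theorem}\label{T2}
Start ABMs from $\xi_1<\ldots<\xi_m$, with $m$ even. Then for $t_1,\ldots,t_n>0$
\[
\rho_{t_1\ldots t_n}(z_1,\ldots,z_n)=\Pi(\xi;u,C),
\]
where the border is indexed by $(1,1),(1,2),\ldots,(n,1),(n,2)$, the functions are
\[
u_{a,1}=g_{t_a}(z_a-\cdot),\qquad u_{a,2}=h_{t_a}(z_a-\cdot),
\]
and the $(a,b)$ block of $C$ is
\[
\begin{pmatrix}
0&-I_{\{t_a>t_b\}}\,g_{t_a-t_b}\\[2pt]
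I_{\{t_a<t_b\}}\,g_{t_b-t_a}&h_{|t_a-t_b|}
\end{pmatrix}(z_b-z_a).
\]
\end{Theorem}
Steps 1--3 prove Theorem \ref{T2}, and Steps 4 and 5 deduce Theorem \ref{T1}. For a finite system we write
$X_t$ for the increasing list of the positions at time $t$. In Steps 1 and 2, $u$ and $C$ are arbitrary.

\step{Step 1. Annihilation does not change $\Pi$.}
Suppose that $\xi_i=\xi_{i+1}$. Then rows $i$ and $i+1$ agree outside columns $i$ and $i+1$. Subtract row
and column $i$ from row and column $i+1$. The only non-zero entry left in column $i+1$ is a $1$ in row $i$,
and expanding along this column gives
\begin{equation}\label{collapse}
\Pi(\xi;u,C)=\Pi(\xi_1,\ldots,\xi_{i-1},\xi_{i+2},\ldots,\xi_m;u,C).
\end{equation}
Taking $d=0$ and all the $\xi_i$ equal shows in particular that $\Pf(S)=1$.

\step{Step 2. The martingale.}
We claim that, for ABMs started from $\xi_1<\ldots<\xi_m$,
\begin{equation}\label{mart}
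E\left[\Pi(X_t;u,C)\right]=\Pi(\xi;G_tu,C),
\end{equation}
where $G_t$ acts on each function in the list. This is trivial for $m=0$, and we use induction on $m$.

Let $B=(B^1,\ldots,B^m)$ be independent Brownian motions started from $\xi$, which agree with $X$ before
their first collision time $\tau$. Put $M_r=\Pi(B_r;G_{t-r}u,C)$ for $0\le r\le t$. Each term of this
Pfaffian is a constant times a product of martingales $G_{t-r}u_k(B^i_r)$ with distinct values of $i$.
So $M$ is a bounded martingale, and the right hand side of (\ref{mart}) equals $E[M_{\tau\wedge t}]$.
On $\{\tau>t\}$ we have $M_{\tau\wedge t}=\Pi(X_t;u,C)$. On $\{\tau\le t\}$, almost surely $X_\tau$ is
$B_\tau$ with two equal neighbouring coordinates removed. There (\ref{collapse}), the inductive hypothesis
and the strong Markov property give
\[
M_\tau=\Pi(X_\tau;G_{t-\tau}u,C)=E\left[\Pi(X_t;u,C)\mid\mathcal F_\tau\right].
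\]
Taking expectations proves (\ref{mart}).

\step{Step 3. Adding an observation.}
Now let $u$ and $C$ be as in Theorem \ref{T2}. Suppose first that $t_1<\ldots<t_n$. We use induction on
$n$, the case $n=0$ being $\Pf(S)=1$. Write $t=t_1$ and $z=z_1$. Let $v$ and $C'$ be the list and the matrix
that Theorem \ref{T2} attaches to the points $(t_a-t,z_a)$, $2\le a\le n$. By the Markov property at time
$t$ and the inductive hypothesis, (\ref{def}) will follow once we show, for fixed $z_2,\ldots,z_n$, that
\begin{equation}\label{goal}
E\left[N_t(\phi_1)\,\Pi(X_t;v,C')\right]=\int\phi_1(z)\,\Pi(\xi;u,C)\,dz .
\end{equation}
The definitions give $G_tv_{b,k}=u_{b,k}$ for $b\geq 2$, and show that $C$ is $C'$ with two indices added:
\begin{equation}\label{rows}
\mbox{row $(1,1)$ of $C$ is zero,}\qquad C_{(1,2),(b,k)}=v_{b,k}(z)\quad\mbox{for $b\ge2$.}
\end{equation}
So the index $(1,2)$ looks like an extra particle at $z$. Expanding along $(1,1)$ will remove a true
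particle near $z$, and the extra one will take its place.

In detail, consider the list $w^\epsilon=(g_\epsilon(z-\cdot),\,\sgn(z-\cdot),\,v)$ and a configuration
$\eta_1<\ldots<\eta_l$, with $l\le m$ even. By (\ref{rows}), expansion along the index $(1,1)$ gives
\[
\Pi(\eta;w^\epsilon,C)=\sum_{i=1}^l g_\epsilon(z-\eta_i)\,P_i(\eta,z),
\]
where $P_i$ is the Pfaffian obtained by deleting the indices $i$ and $(1,1)$ and moving $(1,2)$ into the
place of $i$. No sign appears, since the expansion contributes $(-1)^i$ and the move $(-1)^{l-i}$. The $P_i$
do not depend on $\epsilon$ and are bounded uniformly in $\eta$ and $z$. If $z$ is close enough to $\eta_i$,
then $\sgn(z-\eta_j)=S_{ji}$ for all $j\ne i$, and so by (\ref{rows})
\[
P_i(\eta,z)=\Pi(\eta_1,\ldots,\eta_{i-1},z,\eta_{i+1},\ldots,\eta_l;v,C').
\]
The functions in $v$ are continuous. Therefore, as $\epsilon\downarrow0$,
\[
\int\phi_1(z)\,\Pi(\eta;w^\epsilon,C)\,dz\;\longrightarrow\;\sum_{i=1}^l\phi_1(\eta_i)\;\Pi(\eta;v,C'),
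\]
with a bound uniform in $\eta$ and $\epsilon$. Put $\eta=X_t$ and take expectations. By (\ref{mart}) the left
hand side becomes $\int\phi_1(z)\Pi(\xi;G_tw^\epsilon,C)\,dz$, and $G_tw^\epsilon\to u$ uniformly. This
proves (\ref{goal}).

For general times, note that relabelling the points $(t_a,z_a)$ permutes indices in pairs and leaves $\Pi$
unchanged. So we may assume $t_1\le\ldots\le t_n$, apply (\ref{def}) at the distinct times $t_a+a\delta$,
and let $\delta\downarrow0$. The left hand side converges because each $N_t(\phi_a)$ is bounded and right
continuous in $t$. The matrix entries on the right converge boundedly on the support of
$\prod_a\phi_a(z_a)$, because there $|z_a-z_b|$ is bounded below whenever $a\neq b$ and $t_a=t_b$.
Theorem \ref{T2} is proved.

\step{Step 4. The kernel.}
Since $\Pf(S)=1$, block elimination gives, for any $u$ and $C$,
\begin{equation}\label{schur}
\Pi(\xi;u,C)=\Pf\left(C+U^TS^{-1}U\right).
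\end{equation}
The entries of $U^TS^{-1}U$ are $Q(u_k,u_{k'})$, where $Q$ is the anti-symmetric bilinear form
$Q(f,\tilde f)=\sum_{i,j}f(\xi_i)(S^{-1})_{ij}\tilde f(\xi_j)$. We can find $Q$ from (\ref{schur}) itself.
Let $\theta_\xi(p,q)$ be $+1$ or $-1$ according as the number of points of $\xi$ between $p$ and $q$ is even
or odd. For $p<q$ not in $\xi$, take the two functions $\sgn(p-\cdot)$, $\sgn(q-\cdot)$ and $C_{12}=1$. The
bordered matrix is then $[\sgn(\zeta_j-\zeta_i)]$, where $\zeta=(\xi_1,\ldots,\xi_m,p,q)$. Its Pfaffian is
the sign of the permutation that sorts $\zeta$, which is $\theta_\xi(p,q)$. So (\ref{schur}) and anti-symmetry
give, for all $p,q$ not in $\xi$,
\[
Q\big(\sgn(p-\cdot),\sgn(q-\cdot)\big)=\sgn(q-p)\,\big(\theta_\xi(p,q)-1\big).
\]
Integrating against $g_t(x-p)g_s(y-q)$ yields
\[
Q\big(h_t(x-\cdot),h_s(y-\cdot)\big)=2R^\xi(t,x;s,y)-h_{t+s}(y-x),
\]
where
\[
R^\xi(t,x;s,y)=\frac12\iint g_t(x-p)\,g_s(y-q)\,\sgn(q-p)\,\theta_\xi(p,q)\,dp\,dq .
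\]
The other entries follow by differentiation, as $g_t(x-\cdot)=\frac12\partial_xh_t(x-\cdot)$.

Now multiply each row and column $(a,1)$ in (\ref{schur}) by $2^{1/2}$, and each row and column $(a,2)$ by
$2^{-1/2}$. The Pfaffian is unchanged. In the blocks of $C$ the only effect is to halve the entry
$h_{|t_a-t_b|}$, and the blocks of $U^TS^{-1}U$ become
\[
D\Big(R^\xi-\tfrac12h_{t+s}(y-x)\Big)
=DR^\xi+\begin{pmatrix}g_{t+s}'&g_{t+s}\\-g_{t+s}&-\frac12h_{t+s}\end{pmatrix}(y-x),
\qquad D=\begin{pmatrix}\partial_x\partial_y&\partial_x\\ \partial_y&1\end{pmatrix},
\]
evaluated at $(t,x;s,y)=(t_a,z_a;t_b,z_b)$. Comparing with (\ref{explicit}), we find that ABMs started from
$\xi$ have the intensities
\begin{equation}\label{general}
\Pf\left[(K+DR^\xi)(t_a,z_a;t_b,z_b):1\le a,b\le n\right].
\end{equation}

\step{Step 5. The entrance law.}
Each entry of $DR^\xi(t,x;s,y)$ has the form $\iint\kappa\,\theta_\xi$, where $\kappa$ is independent of
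$\xi$ and has an $L^1(\R^2)$ norm that is finite and depends only on $t$ and $s$. So, for fixed times,
(\ref{general}) is bounded uniformly in $\xi$ and in $z_1,\ldots,z_n$. These bounds control all the factorial
moments of $N_t(J)$ for bounded $J$, and so make the products in (\ref{def}) uniformly integrable. The
products are also vaguely continuous functions of the measures $N_{t_a}$. Hence (\ref{def}) passes to each
of the two limits that define the entrance law, provided the intensities converge pointwise.

First let $\xi$ be infinite and locally finite, and let $\xi^k$ consist of the $2k$ points of $\xi$ nearest
to the origin. Then $\theta_{\xi^k}\to\theta_\xi$ pointwise, so (\ref{general}) holds for $\xi$ too.

Next let $\xi$ be Poisson with intensity $\lambda$, so that the intensities are the expectations of
(\ref{general}). We have $E[\theta_\xi(p,q)\theta_\xi(p',q')]=e^{-2\lambda\ell}$, where $\ell$ is the length of
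the symmetric difference of the intervals with endpoints $p,q$ and $p',q'$. Since $\ell>0$ for almost every
$(p,q,p',q')$,
\[
E\Big[\Big(\iint\kappa\,\theta_\xi\Big)^2\Big]
=\int_{\R^4}\kappa(p,q)\,\kappa(p',q')\,e^{-2\lambda\ell}\,dp\,dq\,dp'\,dq'\;\longrightarrow\;0
\quad\mbox{as $\lambda\to\infty$.}
\]
Thus $DR^\xi\to0$ in probability. By bounded convergence the intensities converge pointwise to
$\Pf[K(t_a,z_a;t_b,z_b)]$, and Theorem \ref{T1} is proved.

\step{Remark.} Even the existence of the two limits need not be taken from \cite{TZ}. For a fixed finite
set of times, Hadamard's inequality bounds (\ref{general}) by $c^nn^{n/2}$, with $c$ independent of $\xi$
and $n$. The approximating laws are therefore tight, and Step 5 identifies the intensities of every limit
point. The same bound gives the particle counts finite exponential moments, so these intensities determine
the limit.

\end{document}
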